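\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\G}{{\mathbb{G}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\Uc}{{\mathcal{U}}}
\newcommand{\Lb}{{\mathbf{L}}}
\newcommand{\Rb}{{\mathbf{R}}}
\newcommand{\Tb}{{\mathbf{T}}}
\newcommand{\Wb}{{\mathbf{W}}}
\newcommand{\ed}{\widehat{E}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title{Weyman Complexes and Dimension Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Materov showed that an explicit functor turns the Tate
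resolution of a coherent sheaf on projective space into a complex that
represents its derived image under an incidence correspondence.  We
give a short proof by induction on the top degree of a module over the
exterior algebra.  The argument uses only the definition of the Tate
resolution, Serre vanishing and Koszul complexes.  It works over any
field and for any number of linear forms.
\end{abstract}


\maketitle

\section*{Introduction}

This paper gives an elementary proof of the theorem of Cox and Materov
\cite{CM} that computes Weyman complexes from Tate resolutions.  The
first section contains the whole proof.  The second shows that the
results on Tate resolutions used in the original proof, including the
Beilinson monad, come out of the same argument.

We first review the two complexes being compared.

\subsection*{Tate Resolutions}
Let $W$ be a vector space of dimension $N+1$ over a field $K$, and put
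$\P = \P(W) = \mathrm{Proj}(\mathrm{Sym}\,W)$.  Grade the exterior
algebra $E = \bigwedge W^*$ by placing $W^*$ in degree $-1$, and let
$\ed = \mathrm{Hom}_K(E,K) = \bigwedge W$.  Building on the
Bernstein-Gel'fand-Gel'fand correspondence \cite{BGG}, Eisenbud,
Fl\o ystad and Schreyer \cite[\S4]{EFS} attach to a coherent sheaf
$\Fc$ on $\P$ a minimal exact complex $T^\bullet(\Fc)$ of finitely
generated free graded $E$-modules, its Tate resolution.  For large $p$
the differential is made from the multiplication maps $W \otimes
H^0(\Fc(p)) \to H^0(\Fc(p+1))$, and the complex is continued to the
left by a minimal free resolution.  They prove that
\begin{equation}
\label{terms}
T^p(\Fc) \cong \bigoplus_i \ed(i-p) \otimes H^i(\Fc(p-i))
\end{equation}
and that substituting $\Omega^a_\P(a)$ for $\ed(a)$ produces the
Beilinson monad of $\Fc$ \cite[Thms.\ 4.1 and 6.1]{EFS}.  Other
approaches to these results are due to Coand\u{a} \cite{Co} and to
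Brown and Erman \cite{BE}.

\subsection*{Weyman Complexes}
Fix $\ell \ge 1$, let $A_\ell$ be the coordinate ring of the affine
space $W^\ell$, and let $Z_\ell \subseteq W^\ell \times \P$ be the
variety of $\ell$-tuples of linear forms together with a common zero.
It has projections
\[
W^\ell \xleftarrow{\ p_1\ } Z_\ell \xrightarrow{\ p_2\ } \P.
\]
For a vector bundle $\Fc$, Weyman's Basic Theorem \cite[(5.1.2)]{We}
computes $\Rb p_{1*}(p_2^*\Fc)$ by a complex whose $p$-th term is
\[
\bigoplus_i \bw{i-p} K^\ell \otimes H^i(\Fc(p-i)) \otimes A_\ell(p-i).
\]
Cox and Materov found the differentials.  They defined an explicit
functor $\Wb_\ell$ and proved that $\Wb_\ell(T^\bullet(\Fc))$
represents $\Rb p_{1*}(p_2^*\Fc)$ for every coherent $\Fc$, provided
that $K$ has characteristic $0$ and $\ell \le N$
\cite[Thm.\ 1.4]{CM}.

Their proof follows Eisenbud and Schreyer \cite{ES} in replacing $\Fc$
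by its Beilinson monad.  The terms of the monad are pushed forward
using Weyman's theorem and Bott vanishing, and the maps are identified
using Schur functors.  Fl\o ystad \cite[Thm.\ 3.3]{Fl} later removed
both restrictions and also allowed complexes of sheaves, which we do
not consider.  His proof \cite[\S8]{Fl} adapts the proof of Weyman's
Basic Theorem and passes through injective quasi-coherent sheaves.

\subsection*{Our Results}
We prove the theorem of Cox and Materov for every $K$ and every
$\ell$.  In view of \cite{Fl}, what is new is the proof.  Instead of
resolving $\Fc$, we keep $\Fc$ and its Tate resolution fixed and vary
the functor.  Any bounded graded $E$-module $M$ gives a complex
$\Tb(M)$, obtained by substituting $M_a$ for $\ed(a)$ in
$T^\bullet(\Fc)$, and also a complex of sheaves $\Lb(M)$ with terms
$M_{-p} \otimes \Fc(p)$.  We show that $\Tb(M) \simeq
\Rb\Gamma(\Lb(M))$ from two observations:
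\begin{itemize}
\item If $M$ lives in very negative degrees, then $\Tb(M)$ sees only
the part of $T^\bullet(\Fc)$ made from multiplication maps, and it
equals $\Gamma(\Lb(M))$.
\item Passing from $M$ to a syzygy module lowers the top degree and
shifts both sides by one.
\end{itemize}
The main theorem, Theorem~\ref{main}, is the case $M = \bigwedge
K^\ell \otimes A_\ell$.  The proof needs no monad, injective
resolution or representation theory, and it does not even use
\eqref{terms}.  The sources of its ingredients are listed in
Remark~\ref{credit}.

\section{Weyman Complexes and Exterior Modules}

\subsection{Notation}
Unadorned tensor products are over $K$, and $\simeq$ denotes
isomorphism in a derived category.  Choose dual bases $x_0,\dots,x_N$
of $W$ and $e_0,\dots,e_N$ of $W^*$, and let $U_k = \{x_k \ne 0\}
\subseteq \P$.  For a bounded complex of quasi-coherent sheaves on
$\P$, we take $\Rb\Gamma$ to be the total \v{C}ech complex of this
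cover.  It inherits any module structure or grading that the complex
carries.

The $E$-bimodule structure of $\ed = \bigwedge W$ is given by
contraction.  An element $u \in W^*$ acts on the right by
\begin{equation}
\label{contract}
(w_1 \wedge \cdots \wedge w_a)\,u = \sum_{t=1}^a (-1)^{a-t}\, u(w_t)\,
w_1 \wedge \cdots \wedge \widehat{w_t} \wedge \cdots \wedge w_a,
\end{equation}
and on the left by the same formula with the sign $(-1)^{t-1}$.  On
either side, $\ed$ is freely generated by $x_0 \wedge \cdots \wedge
x_N$.  Hence a degree $0$ homomorphism of left modules $\ed(a) \to
\ed(b)$ is right multiplication by a unique element of $E_{b-a}$.

Fix a coherent sheaf $\Fc$ on $\P$ and regard $T^\bullet =
T^\bullet(\Fc)$ as a complex of left modules.  Write each $T^p$ as a
finite direct sum of modules $\ed(a)$, so that the differentials $d^p$
become matrices over $E$.  By construction \cite[\S4]{EFS}:
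\begin{enumerate}
\item[(T1)] $T^\bullet$ is exact, and it is minimal: the matrices
$d^p$ have no nonzero entries of degree $0$.
\item[(T2)] For $p \gg 0$ we have $T^p = \ed(-p) \otimes H^0(\Fc(p))$
and $d^p(\omega \otimes s) = \sum_k \omega e_k \otimes x_k s$.
\end{enumerate}
These imply a third property, which is also visible in \eqref{terms}:
\begin{enumerate}
\item[(T3)] Every summand $\ed(a)$ of $T^p$ has $a \ge -p$.
\end{enumerate}
Indeed, (T1) gives $\ker d^p \subseteq W^* T^p$, so the summand
$\ed(a)$ maps nontrivially to some summand $\ed(b)$ of $T^{p+1}$, and
then $a > b$ by minimality.  Now use descending induction on $p$,
starting from (T2).

\subsection{The Functor $\Wb_\ell$}
We write out the definition from \cite[\S1.2]{CM} in coordinates.  We
have $A_\ell = K[y_{ik} : 1 \le i \le \ell,\ 0 \le k \le N]$ with
$\deg y_{ik} = 1$, and $Z_\ell$ is cut out by the generic linear forms
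\[
f_i = \sum_k y_{ik}\, x_k \in A_\ell \otimes W, \qquad 1 \le i \le \ell.
\]
Let $v_1,\dots,v_\ell$ be the standard basis of $K^\ell$.  For $J
\subseteq \{1,\dots,\ell\}$, let $v_J \in \bigwedge K^\ell$ and $f_J
\in A_\ell \otimes \bigwedge W$ be the corresponding exterior
products, taken in increasing order.

The additive functor $\Wb_\ell$ sends $\ed(a)$ to $\bw{a} K^\ell
\otimes A_\ell(-a)$.  A homomorphism $\varphi : \ed(a) \to \ed(b)$ has
a component $\varphi_{-b} : \bw{a-b} W \to K$, which we extend
$A_\ell$-linearly, and
\begin{equation}
\label{Wphi}
\Wb_\ell(\varphi)(v_J) = \sum_{J = I \sqcup I',\ |I| = b}
\sgn(I,I')\, \varphi_{-b}(f_{I'})\, v_I, \qquad |J| = a.
\end{equation}
Here $\sgn$ is the sign of the permutation that sorts the listed
indices.  In \cite{CM} this map is presented as the comultiplication
$\Phi(v_J) = \sum \sgn(I,I')\, v_I \otimes v_{I'}$ followed by a map
$\Psi$ that forms minors of the matrix $(y_{ik})$.  The two
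descriptions agree because the maximal minors on the rows $I'$ are the
coordinates of $f_{I'}$.

\begin{definition}[\cite{CM}]
The \emph{\bfseries $\ell$-th Weyman complex} of $\Fc$ is
$\Wb_\ell^\bullet(\Fc) = \Wb_\ell(T^\bullet)$.
\end{definition}

By (T2) and (T3), this is a bounded complex of finitely generated free
graded $A_\ell$-modules.

\subsection{Main Theorem}
We can now state the result to be proved.

\begin{theorem}
\label{main}
Let $K$ be any field, let $\ell \ge 1$, and let $\Fc$ be a coherent
sheaf on $\P(W)$.  Then
\[
\Wb_\ell^\bullet(\Fc) \simeq \Rb\Gamma(Z_\ell, p_2^*\Fc)
\]
in the derived category of graded $A_\ell$-modules.  Consequently, the
sheafification of $\Wb_\ell^\bullet(\Fc)$ is isomorphic to $\Rb
p_{1*}(p_2^*\Fc)$ in the derived category of coherent sheaves on
$W^\ell$.
\end{theorem}

We will deduce this from a statement about all bounded graded
$E$-modules, which leaves room for an induction.

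\subsection{Dimension Shifting}
Let $A$ be a commutative $K$-algebra with a $\Z$-grading, possibly
concentrated in degree $0$.

\begin{definition}
An \emph{\bfseries $(A,E)$-module} is a graded right $E$-module $M =
\bigoplus_{a \in \Z} M_a$ with only finitely many $M_a \ne 0$, such
that each $M_a$ is a graded $A$-module and each $e_k$ acts by degree
$0$ homomorphisms of $A$-modules $M_a \to M_{a-1}$.  We attach two
complexes to $M$.
\begin{enumerate}
\item $\Tb(M)$ is the complex of graded $A$-modules obtained from
$T^\bullet$ by replacing each summand $\ed(a)$ with $M_a$ and letting
the same matrices over $E$ act by right multiplication.
\item $\Lb(M)$ is the bounded complex of sheaves on $\P$ given by
\[
\Lb(M)^p = M_{-p} \otimes \Fc(p), \qquad
d(m \otimes s) = \sum_k m e_k \otimes x_k s.
\]
\end{enumerate}
\end{definition}

Both $\Tb$ and $\Lb$ take short exact sequences of modules to short
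exact sequences of complexes.

\begin{proposition}
\label{shift}
For every $(A,E)$-module $M$, we have $\Tb(M) \simeq
\Rb\Gamma(\Lb(M))$ in the derived category of graded $A$-modules.
\end{proposition}

\begin{proof}
By Serre vanishing, we can choose $r$ so that for all $p \ge r$,
property (T2) holds and $\Fc(p)$ has no higher cohomology.  We show by
induction on $n \ge -r$ that the proposition holds whenever $M_a = 0$
for all $a > n$.

First let $n = -r$.  For $p < r$ we have $\Lb(M)^p = 0$, and also
$\Tb(M)^p = 0$ by (T3).  For $p \ge r$, (T2) shows that $\Tb(M)^p =
M_{-p} \otimes H^0(\Fc(p))$, with differential $m \otimes s \mapsto
\sum_k m e_k \otimes x_k s$.  Thus
\begin{equation}
\label{base}
\Tb(M) = \Gamma(\Lb(M)).
\end{equation}
This complex computes $\Rb\Gamma(\Lb(M))$, since the terms of $\Lb(M)$
have no higher cohomology.

Now let $n > -r$.  Put $P = M \otimes E$, with $A$ acting on the first
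factor and $E$ on the second, so that $P_a = \bigoplus_{c \ge 0}
M_{a+c} \otimes E_{-c}$.  The map $m \otimes e \mapsto me$ gives an
exact sequence of $(A,E)$-modules
\begin{equation}
\label{syzygy}
0 \longrightarrow M' \longrightarrow P \longrightarrow M
\longrightarrow 0.
\end{equation}
Since $P_n = M_n$ and $P_a = 0$ for $a > n$, we have $M'_a = 0$ for $a
> n-1$.  So the proposition holds for $M'$.

We claim that $\Tb(P)$ and $\Lb(P)$ are exact.  To check this we may
forget $A$.  As a right $E$-module, $P$ is free, hence a direct sum of
modules $\ed(j)$.  The complex $\Tb(\ed(j))$ is the part of
$T^\bullet$ of internal degree $j$, because $\ed(j)_a = \ed(a)_j$.  It
is exact by (T1).  The complex $\Lb(\ed(j))$ is a Koszul complex on
$x_0,\dots,x_N$, and on $U_k$ it has the contracting homotopy $\omega
\otimes s \mapsto (\omega \wedge x_k) \otimes s/x_k$.  This proves the
claim.

Applying $\Tb$ and $\Lb$ to \eqref{syzygy}, we conclude that
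\[
\Tb(M) \simeq \Tb(M')[1] \simeq \Rb\Gamma(\Lb(M'))[1] \simeq
\Rb\Gamma(\Lb(M)). \qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}
It remains to choose the module and recognize its two complexes.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $A = A_\ell$ and $M_a = \bw{a} K^\ell \otimes A_\ell(-a)$.  In
imitation of \eqref{contract}, let $u \in W^*$ act by
\begin{equation}
\label{action}
v_J\, u = \sum_{j \in J} \sgn(J \setminus j,\, j)\, u(f_j)\,
v_{J \setminus j}.
\end{equation}
This is contraction with the linear functional $v_j \mapsto u(f_j) \in
(A_\ell)_1$.  It is linear in $u$ and has square zero, so $M$ is an
$(A_\ell,E)$-module.

\medskip

\noindent{\bf Step 1:} \emph{$\Tb(M) = \Wb_\ell^\bullet(\Fc)$.}
The terms agree by definition.  Let $\varphi : \ed(a) \to \ed(b)$ be
right multiplication by $e$.  We must check that $\Wb_\ell(\varphi)$
is right multiplication by $e$ as well, and we may assume $e = u_1
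\cdots u_c$ with $u_t \in W^*$ and $c = a-b$.  Applying \eqref{action}
$c$ times gives
\[
v_J\, e = \sum \sgn(I, j_c, \dots, j_1)\, u_1(f_{j_1}) \cdots
u_c(f_{j_c})\, v_I,
\]
where $(j_1,\dots,j_c)$ runs over the sequences of distinct elements
of $J$, and $I$ is the complement of $I' = \{j_1,\dots,j_c\}$ in $J$.
The sign equals $\sgn(I,I') \sgn(j_c,\dots,j_1)$.  So by
\eqref{contract}, the terms with a given $I'$ add up to $\sgn(I,I')\,
(f_{I'}\, e)\, v_I$.  Since $f_{I'}\, e = \varphi_{-b}(f_{I'})$, we
obtain \eqref{Wphi}.

\medskip

\noindent{\bf Step 2:} \emph{$\Lb(M)$ is a resolution of
$p_{2*}p_2^*\Fc$.}
Since $\sum_k e_k(f_j)\, x_k = f_j$, the complex $\Lb(M)$ is the
Koszul complex of $f_1,\dots,f_\ell$ on $A_\ell \otimes \Fc$.  Its
cohomology in degree $0$ is therefore $p_{2*}p_2^*\Fc$.  Over $U_k$,
the elements
\[
f_i/x_k = y_{ik} + \sum_{h \ne k} y_{ih}\, x_h/x_k,
\qquad 1 \le i \le \ell,
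\]
can replace $y_{1k},\dots,y_{\ell k}$ as variables of the polynomial
ring $A_\ell \otimes \Oc(U_k)$ over $\Oc(U_k)$.  Hence they form a
regular sequence on $A_\ell \otimes \Fc(U_k)$, the module of
polynomials with coefficients in $\Fc(U_k)$.  So $\Lb(M)$ has no other
cohomology.

\medskip

Proposition~\ref{shift} now gives $\Wb_\ell^\bullet(\Fc) \simeq
\Rb\Gamma(p_{2*}p_2^*\Fc)$.  The right side is the \v{C}ech complex of
$p_2^*\Fc$ for the affine open cover $\{p_2^{-1}(U_k)\}$ of $Z_\ell$.
It computes $\Rb\Gamma(Z_\ell,p_2^*\Fc)$, and because $W^\ell$ is
affine, its sheafification computes $\Rb p_{1*}(p_2^*\Fc)$.
\end{proof}

\begin{remark}
\label{credit}
Dimension shifting is the standard device of Tate cohomology.  The
complex $\Lb(M)$ is the Bernstein-Gel'fand-Gel'fand complex of $M$
tensored with $\Fc$, and its exactness for free $M$ is basic to
\cite{BGG}.  For $A = K$ and $\dim M < \infty$,
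Proposition~\ref{shift} is essentially a case of Coand\u{a}'s
\cite[Lemma 6]{Co}, which generalizes a remark in \cite{BGG} and is
proved there by reduction to a computation of $\mathrm{Ext}_E(K,K)$.
That lemma compares vector spaces.  Theorem~\ref{main} requires a
comparison of complexes over $A_\ell$, which the $A$-linear sequence
\eqref{syzygy} supplies.  The action \eqref{action} is the analogue of
the one in \cite[Prop.\ 1.1(a)]{ES}.  Finally, \eqref{base} and Step~1
have a counterpart in \cite[Lemma 8.2]{Fl}, where the global sections
of the Koszul complex are expressed through $\Wb_\ell$.
\end{remark}

\section{Other Choices of the Module}

The proof in \cite{CM} starts from \eqref{terms} and the Beilinson
monad.  Neither was used in Section~1, and we now recover both by
changing $M$.

\subsection{The Terms of the Tate Resolution}
Let $A = K$ and let $M$ be a copy of $K$ in degree $a$.  By
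minimality, $\Tb(M)$ has zero differential, and $\dim \Tb(M)^p$ is the
number of summands $\ed(a)$ in $T^p$.  The complex $\Lb(M)$ is the
sheaf $\Fc(-a)$ placed in cohomological degree $-a$.  By
Proposition~\ref{shift}, the number of summands is $\dim
H^{p+a}(\Fc(-a))$.  This is \eqref{terms}.

\subsection{Chow Complexes and the Beilinson Monad}
In Proposition~\ref{shift} we may replace graded $A$-modules by
quasi-coherent sheaves on a variety $Y$.  Then $\Lb(M)$ is the complex
on $Y \times \P$ with terms $M_{-p} \boxtimes \Fc(p)$, and
$\Rb\Gamma$ is replaced by $\Rb\pi_*$ for the projection $\pi : Y
\times \P \to Y$.  The proof is unchanged: the base case uses
$R^i\pi_*(M_{-p} \boxtimes \Fc(p)) = M_{-p} \otimes H^i(\Fc(p))$, the
sequence \eqref{syzygy} is defined globally, and the exactness of
$\Tb(P)$ and $\Lb(P)$ can be checked over affine open subsets of $Y$.

For $1 \le \ell \le N$, take $Y = \G$, the Grassmannian of
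$\ell$-dimensional subspaces of $W$, with tautological subbundle $\Uc
\subseteq W \otimes \Oc_\G$.  Let $M = \bigwedge \Uc$, with the action
\eqref{contract}.  Then $\Tb(M)$ is the Chow complex
$\mathbf{U}_\ell(\Fc)$ of \cite{ES}.  The zero scheme $F \subseteq \G
\times \P$ of the map $\Uc \boxtimes \Oc_\P(-1) \to \Oc_{\G \times
\P}$ has codimension $\ell$ and is a Grassmann bundle over $\P$.  So
the Koszul complex of this map resolves $\Oc_F$.  Its terms and
$\Oc_F$ are flat over $\P$, so it remains a resolution after tensoring
with the pullback of $\Fc$.  Writing $q_1 : F \to \G$ and $q_2 : F \to
\P$ for the projections, we see that $\Lb(M)$ resolves $q_2^*\Fc$, and
hence
\[
\mathbf{U}_\ell(\Fc) \simeq \Rb q_{1*}(q_2^*\Fc).
\]
This is \cite[Thm.\ 1.2]{ES}.  When $\ell = N$, both projections are
isomorphisms and $\Uc = \Omega^1_\P(1)$.  The formula then says that
substituting $\Omega_\P^a(a)$ for $\ed(a)$ in $T^\bullet(\Fc)$ gives a
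monad for $\Fc$, as in \cite[Thm.\ 6.1]{EFS}.

\begin{thebibliography}{BGG}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gel'fand and S.~I. Gel'fand,
\emph{Algebraic bundles over $\mathbf{P}^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[BE]{BE} M.~K. Brown and D. Erman, \emph{Tate resolutions on
toric varieties}, J. Eur. Math. Soc. \textbf{28} (2026), 269--304.

\bibitem[Co]{Co} I. Coand\u{a}, \emph{On the
Bernstein-Gel'fand-Gel'fand correspondence and a result of Eisenbud,
Fl\o ystad, and Schreyer}, J. Math. Kyoto Univ. \textbf{43} (2003),
429--439.  Numbering as in arXiv:math/0206264.

\bibitem[CM]{CM} D.~A. Cox and E. Materov, \emph{Tate resolutions and
Weyman complexes}, Pacific J. Math. \textbf{252} (2011), 51--68.
Numbering as in arXiv:0907.3326.

\bibitem[EFS]{EFS} D. Eisenbud, G. Fl\o ystad and F.-O. Schreyer,
\emph{Sheaf cohomology and free resolutions over exterior algebras},
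Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and
Chow forms via exterior syzygies}, with an appendix by J. Weyman,
J. Amer. Math. Soc. \textbf{16} (2003), 537--579.  Numbering as in
arXiv:math/0111040.

\bibitem[Fl]{Fl} G. Fl\o ystad, \emph{Zipping Tate resolutions and
exterior coalgebras}, J. Algebra \textbf{437} (2015), 249--307.
Numbering as in arXiv:1212.3675.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of Vector Bundles and
Syzygies}, Cambridge Tracts in Mathematics \textbf{149}, Cambridge
University Press, 2003.

\end{thebibliography}

\end{document}
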